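\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,microtype}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Conf}{\mathcal C}
\newcommand{\B}{\mathcal B}
\newcommand{\LL}{\mathscr L}
\newcommand{\En}{\mathcal E}
\newcommand{\AH}{\mathrm{AH}}
\newcommand{\FS}{\mathrm{FS}}
\newcommand{\cAH}{c^{\AH}}
\newcommand{\Mass}{\mathbf M}
\newcommand{\av}{\operatorname{av}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\Fill}{\operatorname{Fill}}
\newcommand{\Int}{\operatorname{Int}}
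\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Ima}{\operatorname{Im}}

\title{Lattice polygons and the Weyl constant of the Abelian--Higgs capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shibata defined symplectic capacities $\cAH_k$ in dimension four by
min--max for the Abelian--Higgs energy. He proved that they obey a Weyl
law with a universal constant $\sqrt2\le b_{\AH}\le2$. The lower bound
comes from packings by balls.

In this paper, we prove that $b_{\AH}\ge\sqrt{8/3}=1.632\ldots$.
The main step is to compute the first capacity of the product of a torus
and the lattice triangle with vertices $(1,0)$, $(0,1)$, $(-1,-1)$.
This domain has volume $3/2$, and its first capacity is $2$. In
particular, $\cAH_1$ is not the Gromov width. We also confirm Shibata's
conjecture on ECH capacities for $k=1$ on some star-shaped domains whose
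Gromov width is smaller than these capacities.

For the proof, we choose compatible almost complex structures with long
necks. These force the symplectic area of a limiting cycle to be nearly
an integer. We combine this with a filling inequality for
null-homologous cycles in $\CP^2$. The conjectural value $b_{\AH}=2$
remains open.
\end{abstract}

\tableofcontents

\section{Introduction}

We begin with the definition of the capacities and the statements of the
results. A discussion of earlier work and a summary of the argument
follow.

\subsection{The AH capacities}

We keep the conventions of \cite{Shibata}. Let $D$ be the interior of a
compact connected oriented four-manifold with a Riemannian metric $g$.
A configuration is a pair $(u,A)$ of a complex function and a real
one-form, both smooth on $\overline D$. With $d_A=d-iA$, its
Abelian--Higgs (AH) energy is
\begin{equation}\label{eq:energy}
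 \En^D_{\eps,g}(u,A)=\frac1{2\pi}\int_D
 \left(|d_Au|^2+\eps^2|dA|^2+\frac{(1-|u|^2)^2}{4\eps^2}\right)dV_g .
\end{equation}
Let $\Conf^*(D)$ be the space of configurations with $u\not\equiv0$.
A smooth map $\gamma:\overline D\to S^1$ acts by
$\gamma\cdot(u,A)=(\gamma u,A-i\gamma^{-1}d\gamma)$, and $\B^*(D)$
denotes the quotient. For $x\in D$, the character
$\gamma\mapsto\gamma(x)$ defines the \emph{evaluation line}
$\LL_x\to\B^*(D)$. Its Chern class $\mu_D\in H^2(\B^*(D);\Z)$ is
independent of $x$.

A \emph{$k$-sweepout} is a continuous map $F:K\to\B^*(D)$ from a finite
simplicial complex such that $F^*\mu_D^k\ne0$. Put
\[
 W_k(D,g)=\liminf_{\eps\downarrow0}\ \inf_{F}\ \max_{K}\
 \En^D_{\eps,g}\circ F,
\]
where $F$ ranges over the $k$-sweepouts. The AH capacities of a connected
symplectic four-manifold are
\begin{equation}\label{eq:capacity}
 \cAH_k(M,\omega)=\sup_{D\Subset\Int M}\ \sup_J\ W_k(D,g_J),
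 \qquad g_J=\omega(\cdot,J\cdot).
\end{equation}
Here $D$ is a connected smooth domain, and $J$ is a compatible almost
complex structure near $\overline D$.

Subsets of $\R^4=\C^2$ carry the standard form $\omega_0$, and $|U|$ is
the volume of $U$. We write $B(a)=\{\pi|z|^2<a\}$ and
$Z(a)=\{\pi|z_1|^2<a\}$. We use the following results.

\begin{theorem}[{\cite[Theorems 1.1 and 1.3, Section 7]{Shibata}}]
\label{thm:known}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Each $\cAH_k$ is monotone under symplectic embeddings and satisfies
$\cAH_k(M,r\omega)=r\,\cAH_k(M,\omega)$ for $r>0$. Moreover,
$\cAH_1(B(a))=\cAH_1(Z(a))=a$.
\item If $U_1,\dots,U_k$ are disjoint connected open subsets of $M$, then
$\cAH_k(M)\ge\sum_i\cAH_1(U_i)$.
\item There is a constant $b_{\AH}\in[\sqrt2,2]$ such that
\[
 \lim_{k\to\infty}\frac{\cAH_k(U)}{\sqrt k}=b_{\AH}\sqrt{|U|}
\]
for every bounded connected open set $U\subset\R^4$ with $|\partial U|=0$.
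\end{enumerate}
\end{theorem}

\subsection{The Weyl constant}

Our main result improves the lower bound in
Theorem~\ref{thm:known}(iii).

\begin{theorem}\label{thm:weyl}
There is a constant $C$ such that, for all $a>0$ and $k\ge1$,
\begin{equation}\label{eq:ball-lower}
 \cAH_k(B(a))\ge a\sqrt{4k/3}-Ca .
\end{equation}
Consequently,
\[
 \sqrt{8/3}\le b_{\AH}\le2 .
\]
\end{theorem}

The first capacities of $k$ disjoint balls in $B(a)$ add up to at most
$a\sqrt k$, by the volume constraint. Thus \eqref{eq:ball-lower} cannot
be obtained by applying Theorem~\ref{thm:known}(ii) to balls.

\subsection{Domains over lattice polygons}

Let $T^2=\R^2/\Z^2$. For a compact convex set $P\subset\R^2$ with
nonempty interior, put
\[
 X_P=\Int P\times T^2,\qquad
 \omega=dx_1\wedge d\theta_1+dx_2\wedge d\theta_2 .
\]
Its volume is the area of $P$. If $P$ lies in the closed positive
quadrant, the formulas $z_j=\sqrt{x_j/\pi}\,e^{2\pi i\theta_j}$ identify
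$X_P$ with an open subset of $\R^4$. A \emph{lattice polygon} is a convex
polygon with vertices in $\Z^2$.

For $n\in\Z$, put $\kappa(n)=|n|$ if $n\ne0$, and put $\kappa(0)=4/3$.
For positive numbers $a_1,\dots,a_k$, define
\begin{equation}\label{eq:Lambda}
 \Lambda(a_1,\dots,a_k)=\min_{n\in\Z^k}
 \left\{\sum_{i=1}^k\kappa(n_i)a_i
 +\dist\Bigl(\sum_{i=1}^kn_ia_i,\ \Z\Bigr)\right\}.
\end{equation}
This is a continuous function, and it is at least $\sum_ia_i$.

\begin{theorem}\label{thm:polygon}
Let $P$ be a lattice polygon. Suppose that $\bigsqcup_{i=1}^kB(ta_i)$
embeds symplectically in $X_P$ for every $t<1$. Then
\[
 \cAH_k(X_P)\ge\Lambda(a_1,\dots,a_k).
\]
\end{theorem}

For example, this gives $\cAH_3(B(a))\ge5a/3$, whereas three disjoint
balls give only $3a/2$. The estimate is sharp for the triangle
\[
 \Delta=\conv\{(1,0),(0,1),(-1,-1)\},
\]
whose area is $3/2$. We write $c_k^{\mathrm{ECH}}$ and
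$c_k^{\mathrm{Alt}}$ for the ECH capacities and the alternative
capacities of Hutchings \cite{Hutchings2011,Hutchings2022}.

\begin{theorem}\label{thm:triangle}
We have $\cAH_1(X_\Delta)=2$. If $X\subset\overline{Z(2)}$ is a compact
star-shaped domain with smooth boundary and $X_\Delta$ embeds
symplectically in $X$, then
\[
 \cAH_1(X)=c_1^{\mathrm{Alt}}(X)=c_1^{\mathrm{ECH}}(X)=2 .
\]
There are such domains $X$ whose Gromov width is less than $2$.
\end{theorem}

\subsection{Earlier work and the remaining question}

Pigati--Stern \cite{PigatiStern} related the critical points of
\eqref{eq:energy} to minimal submanifolds of codimension two.
Parise--Pigati--Stern \cite{PPS} proved that the energy
$\Gamma$-converges to the mass of integral cycles. Shibata \cite{Shibata}
introduced the capacities \eqref{eq:capacity}. His proof of the Weyl law
uses Seiberg--Witten theory and the subdivision method of
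Liokumovich--Marques--Neves \cite{LMN}. He conjectured that
$\cAH_k=c_k^{\mathrm{Alt}}=c_k^{\mathrm{ECH}}$ on star-shaped domains.
The ECH capacities satisfy the Weyl law with constant $2$
\cite{Hutchings2011,CGHR}, so the conjecture implies $b_{\AH}=2$.

Lower bounds for the capacities of Hutchings come from the actions and
indices of Reeb orbits. These arguments do not apply directly to AH
sweepouts. The cycles in a sweepout need not be holomorphic. They can
have either orientation, and they can close up inside a small ball. The
lower bounds for the capacities in \cite{Shibata} are instead derived
from Euclidean balls.

We show that one consequence of neck stretching \cite{BEHWZ} survives for
arbitrary integral cycles: their symplectic area is quantized. The fact
that integral cycles can be much larger than real cycles is familiar from
systolic geometry \cite{KatzSuciu}.

Several other ideas in the proof have known sources. The use of filling
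inequalities to bound the size of sweepouts is due to Gromov
\cite{GromovFilling,GromovExpanders}. The derivation of a filling
inequality from a lower bound on mean curvature follows Almgren
\cite{Almgren}. The vector field in Section~\ref{sec:curvature} is the
gradient of a function used by Montiel--Urbano \cite{MontielUrbano} for
Willmore-type inequalities in $\CP^2$. We combine it with an integration
over pairs of points, which detects that the cycle is null-homologous.
The ball in $X_\Delta$ comes from a construction of
Latschev--McDuff--Schlenk \cite{LMS}. See \cite{Ito} for the relation
between Gromov width and lattice width.

We do not prove that $b_{\AH}=2$, and we do not determine
$\cAH_3(B(a))$. However, $\sqrt{8/3}$ is the best constant that the first
capacities of the domains $X_P$ can give. Indeed, let
\[
 w(P)=\min_{v\in\Z^2\setminus\{0\}}\ \max_{x,y\in P}\langle x-y,v\rangle
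\]
be the lattice width of a convex set $P$. After an integral affine change
of coordinates, $X_P$ lies in $Z(w(P))$. Hence $\cAH_1(X_P)\le w(P)$.
Fejes T\'oth and Makai \cite{FTM} proved that
$w(P)^2\le\frac83\operatorname{Area}(P)$. Theorem~\ref{thm:triangle}
shows that both inequalities are equalities for $\Delta$.

\subsection{Outline of the proofs}

Consider $X_\Delta$, which contains balls of size close to $3/2$. We
place a long neck along the boundary of such a ball and another along the
boundary of $X_\Delta$. A cycle of bounded mass then has symplectic area
close to $3n/2$ inside the ball, for some $n\in\Z$. Its total symplectic
area is close to an integer. If $n=\pm1$, the cycle must have area about
$1/2$ or more outside the ball. Thus its mass is at least about $2$
whenever $n\ne0$.

If $n=0$, the part in the ball closes up to a null-homologous cycle in
$\CP^2$, where a line has area $3/2$. We show that the evaluation line is
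trivial on the configurations for which this cycle has mass at most
$\frac43\cdot\frac32=2$. Therefore every sweepout reaches energy about
$2$.

Section~\ref{sec:limits} explains how to pass from configurations to
cycles. Section~\ref{sec:filling} contains the filling inequality in
$\CP^2$. The two necks are constructed in Sections~\ref{sec:ball}
and~\ref{sec:outer}, and Theorem~\ref{thm:polygon} is proved in
Section~\ref{sec:polygon}. These sections use neither
Theorem~\ref{thm:known} nor critical points of the AH energy. In
Section~\ref{sec:applications}, we compute $\cAH_1(X_\Delta)$ and obtain
the Weyl bound by tiling the plane with triangles.

\section{Limits of configurations with bounded energy}\label{sec:limits}

This section gives a local form of the compactness theorem in \cite{PPS}.
We include a proof, because we need to keep track of the action of the
gauge group. Our reference for currents is \cite{Federer}.

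\subsection{Circle-valued maps}

For a one-form $\zeta$ whose coefficients are measures, let $[\zeta]$ be
the three-current $\eta\mapsto\int\zeta\wedge\eta$. Its mass is
$\int|\zeta|$, and its boundary is $\eta\mapsto\int d\zeta\wedge\eta$.

Let $N$ be a four-dimensional ball and let $v\in W^{1,1}(N;S^1)$. In the
interior of $N$, put
\[
 j(v)=\Ima(\bar v\,dv),\qquad T(v)=\frac1{2\pi}\,\partial[j(v)] .
\]
There is a bounded function $\varphi\in BV(N)$ with $v=e^{i\varphi}$
\cite{DavilaIgnat}. By the chain rule \cite[Theorem 3.96]{AFP}, the
measure $d\varphi-j(v)$ is concentrated on the jump set of $\varphi$, and
the jumps belong to $2\pi\Z$. Thus
\begin{equation}\label{eq:S}
 S_\varphi=\frac1{2\pi}[j(v)-d\varphi]
\end{equation}
is an integer rectifiable current of finite mass, and
$\partial S_\varphi=T(v)$. If $T(v)$ has finite mass, the boundary
rectifiability theorem shows that it is also integer rectifiable.

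\subsection{Compactness}

\begin{lemma}\label{lem:compact}
Fix $(D,g)$ and $E>0$. Let $N_1,\dots,N_k\subset D$ be smoothly embedded
closed balls with centers $x_1,\dots,x_k$. There are constants $C_i$ and
continuous maps $\Theta_i:\Conf^*(D)\to L^1(N_i;\C)$ with
\begin{equation}\label{eq:equivariant}
 \Theta_i(\gamma\cdot c)=\gamma(x_i)\,\Theta_i(c)
\end{equation}
which have the following property. Suppose that $\eps_l\to0$ and
$\En^D_{\eps_l,g}(c_l)\le E$. After passing to a subsequence, there is an
integer rectifiable two-current $T$ without boundary in $D$ such that
\[
 \Mass(T)\le\liminf_l\En^D_{\eps_l,g}(c_l).
\]
Moreover, $\Theta_i(c_l)$ converges in $L^1$ to a map
$v_i\in W^{1,5/4}(N_i;S^1)$ with $\|dv_i\|_{5/4}\le C_i$, and
$T(v_i)=T$ in $\Int N_i$.
\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{lem:compact}]
Given $(u,A)$, replace $u$ by the Lipschitz function
$\hat u=u/\max\{1,|u|\}$. This does not increase the energy density. Put
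\[
 j_A=\Ima(\bar{\hat u}\,d_A\hat u),\qquad
 \mathcal J=d(j_A+A)
 =\Ima\bigl(\overline{d_A\hat u}\wedge d_A\hat u\bigr)+(1-|\hat u|^2)\,dA .
\]
Both forms are gauge invariant. We have $|j_A|\le|d_Au|$, and
$|\mathcal J|$ is bounded by the integrand in \eqref{eq:energy}. Hence,
along a subsequence, the currents
$\eta\mapsto\frac1{2\pi}\int\mathcal J_l\wedge\eta$ converge to a current
$T$ without boundary in $D$, and
\begin{equation}\label{eq:T-bound}
 |T(\eta)|\le\sup|\eta|_g\cdot\liminf_l\En^D_{\eps_l,g}(c_l).
\end{equation}

Let $N$ be one of the balls, with center $x$. On $N$ we use the homotopy
operator $\mathsf H$ of Iwaniec--Lutoborski \cite[Section 4]{IL}. It
satisfies $d\mathsf H+\mathsf Hd=\operatorname{id}$ on forms of positive
degree, and it is bounded from $L^2$ to $W^{1,2}$. Its kernel is
$O(|y-y'|^{-3})$, so it is also bounded on $C^0$ and from $L^1$ to
$L^{5/4}$. Define
\[
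 \phi_A=\mathsf HA-(\mathsf HA)(x),\qquad
 \Theta(u,A)=e^{-i\phi_A}\hat u .
\]
A gauge transformation on $N$ has the form $e^{i\psi}$, and
$\phi_{A+d\psi}=\phi_A+\psi-\psi(x)$. This proves \eqref{eq:equivariant}.

In the new gauge the connection form is
\[
 A'=A-d\phi_A=\mathsf H\,dA=\mathsf H\mathcal J-j_A+d\mathsf Hj_A .
\]
It is bounded in $L^{5/4}$ in terms of $E$. The same is then true of
$d\Theta=d_{A'}\Theta+iA'\Theta$. Also $|\Theta|\le1$ and
$\|1-|\Theta|^2\|_2=O(\eps)$. Therefore a subsequence of $\Theta(c_l)$
converges to a circle-valued map $v$, weakly in $W^{1,5/4}$ and strongly
in every $L^p$ with $p<\infty$. It follows that
\[
 j_A+A'=\Ima(\bar\Theta\,d\Theta)+(1-|\Theta|^2)A'\ \rightharpoonup\ j(v)
\]
as distributions. The exterior derivative of the left side is
$\mathcal J$, so $T=T(v)$ in $\Int N$.

The argument applies to every ball in $D$. Hence $T$ is integer
rectifiable, and \eqref{eq:T-bound} gives the bound on its mass.
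\end{proof}

\section{Filling null-homologous cycles in \texorpdfstring{$\CP^2$}{CP2}}
\label{sec:filling}

Throughout this section, $\CP^2$ has the Fubini--Study metric of
holomorphic sectional curvature $4$. A line has area $\pi$, the volume is
$\pi^2/2$, and $\operatorname{Ric}=6g$. For a null-homologous integral
two-cycle $T$, let $\Fill(T)$ be the infimum of the masses of integral
currents with boundary $T$. Our goal is to prove the following two
estimates.

\begin{lemma}\label{lem:fill}
If $T$ is a null-homologous integral two-cycle in $\CP^2$ and
$\Mass(T)\le\frac43\pi$, then $\Fill(T)<2.37$.
\end{lemma}

\begin{lemma}\label{lem:integer}
Let $\sigma\in BV(\CP^2)$ be integer valued, with
$\int|d\sigma|\le2\cdot2.37$. Then its mean value satisfies
$\dist(\av\sigma,\Z)<1/3$.
\end{lemma}

\subsection{An inequality for chords}

Let $T\ne0$ be a null-homologous integral two-cycle. Let $\Sigma$ be the
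rectifiable set on which its multiplicity is positive, and let $\xi(q)$
be its unit tangent two-vector.

Given $q\in\Sigma$ and a line $\ell$ through $q$, choose an orthonormal
frame $e_1$, $e_2=Je_1$, $e_3$, $e_4=Je_3$ with $e_1$ tangent to $\ell$.
Write $\xi_{ij}$ for the components of $\xi(q)$, and put
\[
 C(q)=\xi_{12}+\xi_{34},\qquad C'(q,\ell)=\xi_{12}-\xi_{34},\qquad
 b(q,\ell)=\xi_{34}=\tfrac12(C-C').
\]
Then $C=\omega_{\FS}(\xi)$ does not depend on $\ell$. We have $b\ne0$
exactly when $\ell$ is transverse to $\Sigma$ at $q$.

As $\ell$ varies, $e_1\wedge e_2-e_3\wedge e_4$ is uniformly distributed
on the sphere of anti-self-dual two-vectors of norm $\sqrt2$. The
anti-self-dual part of $\xi$ has norm $1/\sqrt2$. Hence $C'$ is uniformly
distributed on $[-1,1]$, and
\begin{equation}\label{eq:average}
 \av_{\ell\ni q}|b(q,\ell)|=\frac14\int_{-1}^1|C-t|\,dt
 =\frac{1+C(q)^2}4 .
\end{equation}
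For $p\ne q$, let $\overline{pq}$ be the line through these points, and
put $s(p,q)=\sin^{-2}\dist(p,q)\ge1$.

\begin{lemma}\label{lem:chord}
We have
\[
 \iint s(p,q)\,b(q,\overline{pq})^2\,d\|T\|(p)\,d\|T\|(q)
 \ge\frac\pi4\int(1+C^2)\,d\|T\| .
\]
\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{lem:chord}]
The manifold of pairs $(p,\ell)$ with $p\in\ell$ is a sphere bundle over
$\CP^2$. The preimage of $T$ in this bundle is a null-homologous integral
four-cycle. Its image in the four-manifold of lines is therefore the zero
current. By the area formula, almost every line meets $\Sigma$ in
finitely many points whose signed multiplicities add up to zero. In
particular, the lines which meet $\Sigma$ in exactly one point form a
null set.

The Jacobian of the map $(p,\ell)\mapsto\ell$ on the preimage of $\Sigma$
is nonzero exactly when $b(p,\ell)\ne0$. A second application of the area
formula gives the following statement for $\|T\|$-almost every $p$:
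almost every line through $p$ with $b(p,\ell)\ne0$ contains another point
of $\Sigma$.

Fix such a point $p$. The lines through $p$ form a sphere of area $\pi$.
The differential of $q\mapsto\overline{pq}$ vanishes on $e_1,e_2$ and
multiplies the lengths of $e_3,e_4$ by $\sqrt s$. Thus the Jacobian of
this map on $\Sigma$ is $s|b(q,\overline{pq})|$. The area formula and
\eqref{eq:average} give
\[
 \int s(p,q)\,|b(p,\overline{pq})|\,|b(q,\overline{pq})|\,d\|T\|(q)
 \ge\pi\av_{\ell\ni p}|b(p,\ell)|=\frac\pi4\bigl(1+C(p)^2\bigr).
\]
We integrate in $p$ and use $2|bb'|\le b^2+b'^2$. Since $s$ is symmetric,
the lemma follows.
\end{proof}

\subsection{Mass and mean curvature}\label{sec:curvature}

For a vector field $X$, write $\delta T(X)=\int\diver_\xi X\,d\|T\|$. Let
$X^\perp$ be the component of $X$ normal to $\xi$.

\begin{lemma}\label{lem:curvature}
Let $T$ be a null-homologous integral two-cycle of mass $\pi m$, where
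$0<m\le4/3$. Suppose that $|\delta T(X)|\le H\int|X^\perp|\,d\|T\|$ for
every smooth vector field $X$. Then
\[
 H\ge H_0(m):=\frac{4(3-2m)}{3\sqrt m}.
\]
\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{lem:curvature}]
\emph{Step 1.}
Fix $p$ and let $r=\dist(p,\cdot)$. The vector field
\[
 X_p=-\tfrac14\nabla\log\sin^2r=-\tfrac12\cot r\,\nabla r
\]
is smooth away from $p$. At $q\ne p$, use the frame associated with
$\overline{pq}$, with $e_1=\nabla r$. On the cut locus, any unit vector
$e_1$ tangent to $\overline{pq}$ can be used. In this frame the Hessian
of $r$ has eigenvalues $0$, $2\cot2r$, $\cot r$, $\cot r$. Hence
$\nabla X_p$ is diagonal, with eigenvalues
\[
 \frac s2,\qquad 1-\frac s2,\qquad\frac{1-s}2,\qquad\frac{1-s}2 .
\]
Put
\[
 x=|e_1^\perp|^2=\xi_{23}^2+\xi_{24}^2+\xi_{34}^2,\qquad
 y=|e_2^\perp|^2=\xi_{13}^2+\xi_{14}^2+\xi_{34}^2 .
\]
Taking the trace over the tangent plane, we obtain
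\begin{equation}\label{eq:defect}
 \diver_\xi X_p=1-\Xi(p,q),\qquad \Xi=(s-1)x+\tfrac12(x+y).
\end{equation}
Also, $|X_p^\perp|^2=\frac14(s-1)x\le\frac14\Xi$. Define
\[
 Q(p)=\frac1\pi\int\Xi(p,q)\,d\|T\|(q).
\]

For $\|T\|$-almost every $p$, the tangent varifold at $p$ is a plane of
multiplicity $\vartheta\ge1$. Take such a point. Let $\chi$ be smooth and
nondecreasing, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Put
$\chi_t=\chi(r/t)$. Rescaling at $p$ gives
\[
 \lim_{t\downarrow0}\int\langle\nabla^\xi\chi_t,X_p\rangle\,d\|T\|
 =-\frac\vartheta2\int_0^\infty\frac{\chi'(r)}r\,2\pi r\,dr=-\pi\vartheta .
\]
We apply the hypothesis to $\chi_tX_p$. By the Cauchy--Schwarz
inequality,
\[
 \int\chi_t\,\Xi\,d\|T\|\le\pi m-\pi+o(1)
 +\frac H2\Bigl(\pi m\int\chi_t\,\Xi\,d\|T\|\Bigr)^{1/2}.
\]
The left side is therefore bounded as $t\downarrow0$. Monotone
convergence gives $Q(p)<\infty$ and
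\begin{equation}\label{eq:Q-upper}
 Q(p)+1-m\le\frac H2\sqrt{mQ(p)} .
\end{equation}

\emph{Step 2.}
We have $x\ge b^2$ and $x+y=1-\xi_{12}^2+b^2$. Moreover,
\[
 \xi_{12}^2+b^2=\tfrac12(C^2+C'^2)\le\tfrac12(1+C^2).
\]
Substitution in \eqref{eq:defect} gives $\Xi\ge sb^2+\frac14(1-C^2)$.
By Lemma~\ref{lem:chord},
\[
 \int Q\,d\|T\|\ge\int\left(\frac{1+C^2}4+\frac{m(1-C^2)}4\right)d\|T\| .
\]
The last integrand is affine in $C^2\in[0,1]$. Hence we can choose $p$
such that \eqref{eq:Q-upper} holds and
\[
 Q=Q(p)\ge\min\left\{\frac12,\frac{1+m}4\right\}.
\]

\emph{Step 3.}
By \eqref{eq:Q-upper}, it is enough to prove that
\begin{equation}\label{eq:elementary}
 \frac{Q+1-m}{\sqrt Q}\ge\frac23(3-2m).
\end{equation}

If $m\le3/4$, the left side is at least $2\sqrt{1-m}$. In this case
\eqref{eq:elementary} follows from
$9(1-m)-(3-2m)^2=m(3-4m)\ge0$.

The left side of \eqref{eq:elementary} is increasing in $Q$ for
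$Q\ge1-m$. If $3/4\le m\le1$, then $Q\ge(1+m)/4\ge1-m$. Since
$\sqrt{1+m}\le\frac38(1+m)+\frac23$, the left side is at least
\[
 \frac{5-3m}{2\sqrt{1+m}}\ge\frac{12(5-3m)}{25+9m}.
\]
The required inequality now reduces to $18m^2-31m+15\ge0$. This holds
because the discriminant is negative.

If $m\ge1$, then $Q\ge1/2$, and the left side is at least
$(3-2m)/\sqrt2$. This proves \eqref{eq:elementary} in all cases.
\end{proof}

\subsection{Proofs of the two estimates}

\begin{proof}[\bf Proof of Lemma \ref{lem:fill}]
For $0\le m\le4/3$, define
\[
 f(\pi m)=\pi\int_0^m\frac{dt}{H_0(t)} .
\]
The substitution $t=\frac32w^2$ gives
\[
 f(\tfrac43\pi)=\frac{3\sqrt6\,\pi}8
 \left(\log(3+2\sqrt2)-\frac{2\sqrt2}3\right)=2.366\ldots .
\]
Fix $\tau>0$. We show that the functional
\[
 G(T)=\Fill(T)-(1+\tau)f(\Mass(T))
\]
is nonpositive on the null-homologous integral cycles of mass at most
$\frac43\pi$. For small $\tau$, this proves the lemma.

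These cycles form a compact set in the flat topology. On this set $\Fill$
is continuous and the mass is lower semicontinuous
\cite[4.2.17 and 4.4.2]{Federer}. Thus $G$ attains its maximum at a
cycle $T$. Suppose that $G(T)>0$. Then $T\ne0$, and we write
$\Mass(T)=\pi m$.

Let $X$ be a vector field with $\delta T(X)<0$, and let $T_t$ be the image
of $T$ under its flow. For small $t>0$, the mass of $T_t$ is less than
that of $T$. The current swept out by the flow shows that
\[
 \Fill(T_t)\ge\Fill(T)-t\int|X^\perp|\,d\|T\|-o(t).
\]
Since $G(T_t)\le G(T)$ and $f'(\pi m)=1/H_0(m)$, we obtain
\[
 -\delta T(X)\le\frac{H_0(m)}{1+\tau}\int|X^\perp|\,d\|T\| .
\]
This inequality is trivial when $\delta T(X)\ge0$. Applying it to $X$ and
$-X$, we contradict Lemma~\ref{lem:curvature}.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{lem:integer}]
We use the L\'evy--Gromov inequality \cite[Appendix C]{GromovMetric}.
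Since $\operatorname{Ric}=6g$, the comparison space is the four-sphere of
radius $1/\sqrt2$. The inequality states that a set of volume fraction
$\nu$ in $\CP^2$ has perimeter at least $I(\nu)$, where
\[
 \nu=\frac{2-3\cos\beta+\cos^3\beta}4,\qquad
 I(\nu)=\frac{\pi^2}2\cdot\frac{3\sqrt2}4\sin^3\beta,
 \qquad 0\le\beta\le\pi .
\]
The function $I$ is concave, vanishes at zero, and is increasing on
$[0,1/2]$. For $\cos\beta=1/4$, we find
\[
 \nu_0=\frac{81}{256}<\frac13,\qquad
 I(\nu_0)=\frac{45\sqrt{30}\,\pi^2}{512}>4.75 .
\]

After subtracting an integer, we may assume that $0$ is a median of
$\sigma$. Let $\nu_j\le1/2$ be the volume fractions of the sets
$\{\sigma\ge n\}$ and $\{\sigma\le-n\}$, for $n\ge1$. The coarea formula
gives
\[
 \sum_jI(\nu_j)\le4.74<I(\nu_0).
\]
Hence every $\nu_j$ is less than $\nu_0$. Concavity then gives
$I(\nu_j)\ge\nu_jI(\nu_0)/\nu_0$. Therefore
$|\av\sigma|\le\sum_j\nu_j<\nu_0<1/3$.
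\end{proof}

\section{A ball with a long neck}\label{sec:ball}

We now put a metric on a ball which is close to the Fubini--Study metric
on its main part and has a long neck near its boundary. The estimates of
Section~\ref{sec:filling} lead to the following alternative. Either a
circle-valued map lies in a set on which a phase can be chosen
continuously, or its singular cycle has large mass.

\begin{lemma}\label{lem:ball}
Let $a,E,\eta>0$. There are a closed ball $N=\overline{B(a')}$ with
$a<a'<a+\eta$ and a compatible almost complex structure $J$ near $N$ with
the following property. For every $C_0>0$, there are an $S^1$-invariant
open set $\mathcal U\subset L^1(N;\C)$ and a continuous map
\[
 \Psi:\mathcal U\to\C\setminus\{0\},\qquad \Psi(e^{it}w)=e^{it}\Psi(w),
\]
such that the following holds. Suppose that $v\in W^{1,5/4}(N;S^1)$
satisfies
\[
 v\notin\mathcal U,\qquad\|dv\|_{5/4}\le C_0,\qquad\Mass(T(v))\le E .
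\]
Then there are an integer $n$ and an open ball $N'\Subset\Int N$ such
that the restriction $T'$ of $T(v)$ to $N'$ satisfies
\begin{equation}\label{eq:alternative}
 |T'(\omega_0)-na|\le\eta,\qquad \Mass(T')\ge\kappa(n)a-\eta .
\end{equation}
All masses are computed with $g_J$.
\end{lemma}

\subsection{The metric}

Let $\alpha$ be the standard contact form on $S^3$, normalized so that
the Hopf fibers have period one. Let $g_1$ be the pullback of the round
metric of area one on $S^2$. On $\C^2\setminus\{0\}=(0,\infty)\times S^3$,
we have $\omega_0=d(\rho\alpha)$ with $\rho=\pi|z|^2$. Given a positive
function $h$, introduce a new radial coordinate $r$ by $d\rho=h(r)\,dr$.
Then the metric
\begin{equation}\label{eq:metric}
 g=dr^2+h(r)^2\alpha^2+\rho(r)g_1
\end{equation}
is compatible with $\omega_0$.

Write $\CP^2(a)$ for the Fubini--Study plane with lines of area $a$, and
put $r_a=\sqrt{a/\pi}$. For small $\tau>0$, let
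$r_1=\frac\pi2r_a+\tau$. Choose a smooth function $\vartheta$ on
$[0,\infty)$ such that
\[
 \vartheta(r)=r/r_a\ \text{ for }r\le r_1-2\tau,\qquad
 0<\vartheta'\le1/r_a\ \text{ on }[0,r_1),\qquad
 \vartheta=\pi/2\ \text{ on }[r_1,\infty).
\]
For $y\in S^3$, define
$\Pi(r,y)=[\cos\vartheta(r):\sin\vartheta(r)\,y]\in\CP^2(a)$. Then
\begin{align*}
 \Pi^*g_{\FS}&=r_a^2\vartheta'^2dr^2
 +\Bigl(\frac a{r_a}\sin2\vartheta\Bigr)^2\alpha^2+a\sin^2\vartheta\,g_1,\\
 \Pi^*\omega_{\FS}&=d(a\sin^2\vartheta\,\alpha).
\end{align*}

Fix a large number $R$. Choose a smooth function $h$ which is positive
for $r>0$, satisfies $h\ge(a/r_a)\sin2\vartheta$, and equals
$(a/r_a)\sin2\vartheta$ near zero. Put $\rho(r)=\int_0^rh$. Near the
origin, \eqref{eq:metric} is the Fubini--Study metric in its standard
Darboux chart, so it is smooth. Let
\[
 N=\{r\le r_1+R\},\qquad N_0=\{r<r_1\},\qquad a'=\rho(r_1+R).
\]
For fixed $R$, we can make $a'-a>0$ as small as we wish. To do this, we
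take $\tau$ small and $h$ close to $(a/r_a)\sin2\vartheta$.

Since $\rho\ge a\sin^2\vartheta$, the smooth map $\Pi:N\to\CP^2(a)$ is
$1$-Lipschitz. It sends $N\setminus N_0$ onto the line $L$ at infinity.
It restricts to a diffeomorphism from $N_0$ to $\CP^2(a)\setminus L$, and
we use it to identify these two sets.

\subsection{A continuous choice of phase}

Put $V_a=2.37\,r_a^3$. After scaling, Lemmas~\ref{lem:fill}
and~\ref{lem:integer} hold on $\CP^2(a)$ with $\frac43a$ and $V_a$ in
place of $\frac43\pi$ and $2.37$.

Fix $C_0$. Let $v\in W^{1,5/4}(N;S^1)$ satisfy $\|dv\|_{5/4}\le C_0$, and
let $\varphi\in BV(\CP^2(a))$. We call $(v,\varphi)$ an \emph{admissible
pair} if
\begin{equation}\label{eq:admissible}
 e^{i\varphi}=v\ \text{ on }N_0,\qquad
 \int_{N_0}|j(v)-d\varphi|_{\FS}\le2\pi V_a .
\end{equation}
The integral is the Fubini--Study total variation. If $(v,\varphi)$ is
admissible, so is $(e^{it}v,\varphi+t)$. We write $\av\varphi$ for the
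mean over $\CP^2(a)$.

\begin{lemma}\label{lem:phase}
There are an $S^1$-invariant open set $\mathcal U\subset L^1(N;\C)$ and a
continuous equivariant map $\Psi:\mathcal U\to\C\setminus\{0\}$ such that
$v\in\mathcal U$ for every admissible pair $(v,\varphi)$.
\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{lem:phase}]
We first find $\delta>0$ such that any two admissible pairs with
$\|v-v'\|_1<2\delta$ satisfy
\begin{equation}\label{eq:close}
 \dist\left(\frac{\av\varphi-\av\varphi'}{2\pi},\ \Z\right)<\frac13 .
\end{equation}
Suppose instead that \eqref{eq:close} fails for admissible pairs
$(v_l,\varphi_l)$ and $(v_l',\varphi_l')$ with $\|v_l-v_l'\|_1\to0$. We
may assume that the means of $\varphi_l$ and $\varphi_l'$ lie in
$[0,2\pi]$.

The derivative of a $BV$ function gives no mass to $L$, since $L$ has
codimension two. Since $\Pi$ is $1$-Lipschitz, it does not increase the
mass of $[j(v)]$. Thus \eqref{eq:admissible} bounds $\varphi_l$ and
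$\varphi_l'$ in $BV(\CP^2(a))$. Along a subsequence, they converge in
$L^1$ to functions $\varphi$ and $\varphi'$. We may also assume that
$v_l$ and $v_l'$ converge to the same map $v$, weakly in $W^{1,5/4}$ and
almost everywhere. Then $j(v_l)$ and $j(v_l')$ converge weakly to $j(v)$.

By lower semicontinuity, $(v,\varphi)$ and $(v,\varphi')$ are admissible.
Hence $\sigma=(\varphi-\varphi')/2\pi$ is integer valued and
$\int|d\sigma|\le2V_a$. Its mean has distance at least $1/3$ from $\Z$,
contrary to Lemma~\ref{lem:integer}. This proves \eqref{eq:close}.

The maps $v$ which occur in admissible pairs form a precompact subset of
$L^1$. Choose finitely many admissible pairs $(v_l,\varphi_l)$ such that
each of these maps has distance less than $\delta$ from some $v_l$. Let
$\mathcal U$ be the union of the open $\delta$-balls about the points
$e^{it}v_l$. Define
\[
 \Psi(w)=\sum_l\int_0^{2\pi}
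 \max\{0,\ \delta-\|w-e^{it}v_l\|_1\}\,e^{i(t+\av\varphi_l)}\,dt .
\]
This map is continuous and equivariant. If $w\in\mathcal U$, the total
weight is positive. By \eqref{eq:close}, any two of the phases with
positive weight make an angle less than $2\pi/3$. These phases therefore
lie in an open half-plane, and $\Psi(w)\ne0$.
\end{proof}

\subsection{Closing up a cycle}

\begin{proof}[\bf Proof of Lemma \ref{lem:ball}]
We use the metric \eqref{eq:metric} and the set $\mathcal U$ from
Lemma~\ref{lem:phase}. Let $v$ be as in the statement, and put $T=T(v)$.
Choose a bounded lifting $\varphi_0\in BV(N)$ of $v$, and let
$S=S_{\varphi_0}$ be the current in \eqref{eq:S}.

By slicing, there is $r'\in(r_1,r_1+R)$ such that the restrictions $S'$
and $T'$ of $S$ and $T$ to $N'=\{r<r'\}$ are integral currents and
\[
 \Mass(\partial T')\le E/R,\qquad \partial S'=T'+W,
\]
with $W$ supported on $\partial N'$. The cycle $\Pi_\#\partial T'$ lies in
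the round sphere $L$. It bounds an integral current $W'$ in $L$ with
$\Mass(W')\le CE/R$, where $C$ depends only on $a$. Put
\[
 \widehat T=\Pi_\#T'-W' .
\]
This is an integral cycle in $\CP^2(a)$. Let $n$ be its degree. Stokes'
theorem gives
\[
 na=a\,\partial T'(\alpha)-W'(\omega_{\FS}),\qquad
 T'(\omega_0)=\rho(r')\,\partial T'(\alpha).
\]
Since $|T'(\omega_0)|\le E$ and $a\le\rho(r')\le a'$, it follows that
\[
 |T'(\omega_0)-na|\le\frac{(a'-a)E}a+\frac{CE}R .
\]
We first choose $R$ and then $a'-a<\eta$ so that the right side is at
most $\eta$. This proves the first inequality in \eqref{eq:alternative}.
If $n\ne0$, the second follows from Wirtinger's inequality
$\Mass(T')\ge|T'(\omega_0)|$.

Suppose that $n=0$ and $\Mass(T')<\frac43a-\eta$. Then
$\Mass(\widehat T)\le\frac43a$. By Lemma~\ref{lem:fill}, we have
$\widehat T=\partial\widehat S$ for an integral current with
$\Mass(\widehat S)\le V_a$. The current
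\[
 \partial\Pi_\#S'-\widehat T=\Pi_\#W+W'
\]
is a cycle supported on $L$, so it is a multiple of $L$. It is
null-homologous, and hence it is zero. Thus $\Pi_\#S'-\widehat S$ is an
integral three-cycle. Since $H_3(\CP^2;\Z)=0$, it equals $[d\sigma]$ for
an integer-valued function $\sigma\in BV(\CP^2(a))$.

The function $\varphi_0|_{N_0}$ is bounded and has finite Fubini--Study
variation. Since $L$ has codimension two, it belongs to $BV(\CP^2(a))$.
Put $\varphi=\varphi_0+2\pi\sigma$. On $N_0$, we have $e^{i\varphi}=v$
and
\[
 \frac1{2\pi}[j(v)-d\varphi]=\Pi_\#S'-[d\sigma]=\widehat S .
\]
Therefore $(v,\varphi)$ is admissible. This contradicts
$v\notin\mathcal U$ and completes the proof.
\end{proof}

\section{A neck along a lattice polygon}\label{sec:outer}

The second neck lies near the boundary of $X_P$. This is the only part of
the proof which uses the assumption that the vertices of $P$ are lattice
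points.

\begin{lemma}\label{lem:outer}
Let $P$ be a lattice polygon, let $Y\subset X_P$ be compact, and let
$E,\eta>0$. There are a connected smooth domain $D$ with
$Y\subset D\Subset X_P$, a compact collar of $\partial D$ disjoint from
$Y$, and a compatible almost complex structure near this collar with the
following property. Let $J$ be any compatible structure near
$\overline D$ which agrees with it near the collar. If $T$ is an integer
rectifiable two-current without boundary in $D$ and
$\Mass_{g_J}(T)\le E$, then there is an open set $D'$ with
$Y\subset D'\Subset D$ such that the restriction $T'$ of $T$ to $D'$
satisfies
\[
 \dist(T'(\omega),\Z)\le\eta .
\]
\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{lem:outer}]
Fix $o\in\Int P$. We will choose a small number $\delta<1/4$, then a
small number $\zeta$, and finally a large number $R$. The constants $C$
below depend only on $P$ and $o$.

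Round the corners of $P$ inside the disks of radius $\zeta$ about its
vertices. This gives a smooth convex set $P'\subset P$. Define $f$ by
$f(o+t(x-o))=t$ for $x\in\partial P'$ and $t\ge0$. Then $|df|\le C$, and
$f<1-2\delta$ on $Y$ if $\delta$ and $\zeta$ are small. Put
$D=\{f<1-\delta\}\times T^2$. Near the collar
$\{1-2\delta\le f\le1-\delta\}\times T^2$, use the compatible metric
\[
 g=\sum_{i,j}G_{ij}\,dx_i\,dx_j+\sum_{i,j}(G^{-1})_{ij}\,d\theta_i\,d\theta_j,
 \qquad G=I+R^2\,df\otimes df .
\]
We have $|df|_g\le1/R$. A tangent vector $(\dot x,\dot\theta)$ of
$g$-length one satisfies the Euclidean bounds
\begin{equation}\label{eq:lengths}
 |\dot x|\le1,\qquad|\dot\theta|\le CR,\qquad
 |\langle e,\dot\theta\rangle|\le|e|\quad\text{whenever }df(e)=0 .
\end{equation}

By slicing, there is $t\in(1-2\delta,1-\delta)$ such that the restriction
$T'$ of $T$ to $D'=\{f<t\}\times T^2$ is an integral current and
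$\Mass(\partial T')\le E/(R\delta)$. Decompose $\partial T'$ into closed
Lipschitz curves $\gamma_j$ whose $g$-lengths $l_j$ satisfy
$\sum_jl_j\le E/(R\delta)$ \cite[4.2.25]{Federer}. Write
\[
 \gamma_j=(o+t(x_j-o),\ \theta_j),
\]
where $x_j$ is a curve in $\partial P'$. Its Euclidean length is at most
$2l_j$. We take $R$ so large that $2E/(R\delta)<\zeta$.

We associate a vertex $p_j$ of $P$ with each curve. If $x_j$ meets the
closed $\zeta$-disk about a vertex, let $p_j$ be that vertex. Then
$|x_j-p_j|\le2\zeta$, and \eqref{eq:lengths} gives
\[
 \Bigl|\int\langle x_j-p_j,d\theta_j\rangle\Bigr|\le C\zeta R\,l_j .
\]
Otherwise, $x_j$ lies in one edge of $P$, and we let $p_j$ be an endpoint
of this edge. In this case $df(x_j-p_j)=0$ along $\gamma_j$. The last
bound in \eqref{eq:lengths} gives
\[
 \Bigl|\int\langle x_j-p_j,d\theta_j\rangle\Bigr|\le C\,l_j .
\]

Let $v_j=\int d\theta_j\in\Z^2$. Only finitely many $v_j$ are nonzero,
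because $\sum_j\int|d\theta_j|<\infty$. Their sum is zero, because
$\sum_j\gamma_j$ is a boundary. Since
$\omega=d\langle x-o,d\theta\rangle$, Stokes' theorem gives
\[
 \frac{T'(\omega)}t=\sum_j\int\langle x_j-o,d\theta_j\rangle
 =\sum_j\langle p_j,v_j\rangle+\sum_j\int\langle x_j-p_j,d\theta_j\rangle .
\]
The first sum on the right is an integer. Also $|T'(\omega)|\le E$ and
$t>1-2\delta>1/2$. Therefore
\[
 \dist(T'(\omega),\Z)\le4\delta E+\frac{C\zeta E}\delta+\frac{CE}{R\delta}.
\]
With the stated order of choices, the right side is at most $\eta$.
\end{proof}

\section{Proof of the lower bound for lattice polygons}\label{sec:polygon}

We combine the two necks with the usual Lusternik--Schnirelmann argument.
Each ball uses one power of the evaluation class.

\begin{proof}[\bf Proof of Theorem \ref{thm:polygon}]
Since $\Lambda$ is continuous, we may decrease the $a_i$ slightly. We may
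then assume that, for all small $\eta>0$, the manifold $X_P$ contains
disjoint symplectic copies of the closed balls $\overline{B(a_i+\eta)}$.
Fix such an $\eta$, and let $Y$ be the union of these balls. Write
$\Lambda=\Lambda(a_1,\dots,a_k)$ and $E=\Lambda+1$.

Lemma~\ref{lem:ball} gives a ball $N_i$ inside the $i$th ball, with a
compatible structure near it. Lemma~\ref{lem:outer} gives a domain
$D\supset Y$, with a compatible structure near a collar of $\partial D$.
These compact sets are disjoint, and the space of compatible linear
complex structures is contractible. Hence there is a compatible $J$ near
$\overline D$ which agrees with all these structures. We prove that
\begin{equation}\label{eq:goal}
 W_k(D,g_J)\ge\Lambda-(2k+1)\eta .
\end{equation}
Letting $\eta\downarrow0$ then proves the theorem. We may assume that
$W_k(D,g_J)<E$.

Let $x_i$, $\Theta_i$, and $C_i$ be as in Lemma~\ref{lem:compact} for the
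balls $N_i$. Let $\mathcal U_i$ and $\Psi_i$ be given by
Lemma~\ref{lem:ball} with $C_0=C_i$. By \eqref{eq:equivariant}, the set
\[
 \mathcal O_i=\{[c]\in\B^*(D):\Theta_i(c)\in\mathcal U_i\}
\]
is well defined and open. The formula
$[c]\mapsto[c,\Psi_i(\Theta_i(c))]$ defines a nowhere-zero section of
$\LL_{x_i}$ over $\mathcal O_i$. Thus $\mu_D$ vanishes on each
$\mathcal O_i$. By the relative cup product, $\mu_D^k$ vanishes on their
union. Therefore every $k$-sweepout has a member outside
$\bigcup_i\mathcal O_i$.

It follows that there are $\eps_l\downarrow0$ and configurations $c_l$
such that
\[
 \limsup_l\En^D_{\eps_l,g_J}(c_l)\le W_k(D,g_J),\qquad
 \Theta_i(c_l)\notin\mathcal U_i\quad(1\le i\le k).
\]
Lemma~\ref{lem:compact} gives a cycle $T$ with $\Mass(T)\le W_k(D,g_J)$
and maps $v_i$ with $T(v_i)=T$ in $\Int N_i$. Since $\mathcal U_i$ is
open, $v_i\notin\mathcal U_i$.

By Lemma~\ref{lem:ball}, there are integers $n_i$ and restrictions $T_i$
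of $T$ to balls $N_i'\subset N_i$ such that
\[
 |T_i(\omega)-n_ia_i|\le\eta,\qquad\Mass(T_i)\ge\kappa(n_i)a_i-\eta .
\]
Let $T'$ be the restriction of $T$ given by Lemma~\ref{lem:outer}. The
current $T'-\sum_iT_i$ is the restriction of $T$ to
$D'\setminus\bigcup_iN_i'$. By Wirtinger's inequality,
\begin{align*}
 \Mass(T)&\ge\sum_i\Mass(T_i)+\Bigl|T'(\omega)-\sum_iT_i(\omega)\Bigr|\\
 &\ge\sum_i\kappa(n_i)a_i+\dist\Bigl(\sum_in_ia_i,\ \Z\Bigr)-(2k+1)\eta .
\end{align*}
This proves \eqref{eq:goal}.
\end{proof}

\section{The triangle and the Weyl constant}\label{sec:applications}

It remains to choose the polygons and the balls. We use the following
embedding result from \cite[Section 4.2]{LMS}; see also
\cite[Section 2.1]{MP}. If a convex set $P$ contains a horizontal and a
vertical segment of length $a$ which meet, then $B(ta)$ embeds
symplectically in $X_P$ for every $t<1$.

\subsection{The first capacity of the triangle}

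\begin{proof}[\bf Proof of Theorem \ref{thm:triangle}]
The triangle $\Delta$ contains the segments $[-\frac12,1]\times\{0\}$ and
$\{0\}\times[-\frac12,1]$. Thus Theorem~\ref{thm:polygon} applies with
$k=1$ and $a_1=3/2$. The expression in \eqref{eq:Lambda} equals
$\frac43\cdot\frac32=2$ for $n=0$ and $\frac32+\frac12=2$ for $n=\pm1$.
It is at least $3$ for $|n|\ge2$. Hence $\cAH_1(X_\Delta)\ge2$.

The translate $\Delta'=\Delta+(1,1)$ lies in $[0,2]^2$. Thus
$X_\Delta\cong X_{\Delta'}\subset Z(2)$, and
Theorem~\ref{thm:known}(i) gives the opposite inequality. By
monotonicity, we also have $\cAH_1(X)=2$ for every domain $X$ in the
statement.

For every $a>2$, the domain $X$ lies in an ellipsoid whose first ECH
capacity is $a$. Since $c_1^{\mathrm{Alt}}\le c_1^{\mathrm{ECH}}$ on
Liouville domains \cite{Hutchings2022}, it remains to prove that
$c_1^{\mathrm{Alt}}(X)\ge2$. Let $P\subset\Int\Delta$ be smooth and
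strictly convex, with $0\in\Int P$. Then $P\times T^2$ is a Liouville
domain. A closed Reeb orbit on its boundary has a nonzero class
$v\in\Z^2$ and action $h_P(v)=\max_{x\in P}\langle x,v\rangle$.

By the spectrality property in \cite{Hutchings2022}, the positive number
$c_1^{\mathrm{Alt}}(P\times T^2)$ is the total action of closed orbits
whose classes $v_j$ add up to zero. Since $h_P$ is subadditive,
\[
 c_1^{\mathrm{Alt}}(X)\ge\sum_jh_P(v_j)\ge h_P(v_1)+h_P(-v_1)\ge w(P).
\]
We let $P$ increase to $\Delta$ and use $w(\Delta)=2$.

Finally, the origin is a vertex of $\Delta'$. Hence the closure of
$X_{\Delta'}$ in $\R^4$ is a compact star-shaped subset of
$\overline{Z(2)}$ with volume $3/2$. Approximate its radial function from
above by a smooth positive function which does not exceed the radial
function of $Z(2)$. This gives a domain $X$ as in the statement with
$|X|<2$. Since $|B(2)|=2$, its Gromov width is less than $2$.
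\end{proof}

We also verify the example following Theorem~\ref{thm:polygon}. Let
$P=\conv\{(0,0),(1,0),(0,1)\}$, so that $X_P\subset B(1)$. This triangle
contains three translates of $\frac12P$ with disjoint interiors. Take
$a_1=a_2=a_3=1/2$ in \eqref{eq:Lambda}. If every $n_i$ is $\pm1$, the
expression equals $2$. Otherwise, some $\kappa(n_i)$ is at least $4/3$,
and the expression is at least $5/3$. Therefore $\cAH_3(B(1))\ge5/3$.

\subsection{The Weyl constant}

\begin{proof}[\bf Proof of Theorem \ref{thm:weyl}]
By scaling, we may assume that $a=1$. For $t>0$, the plane is tiled by
translates of $t\Delta$ and $-t\Delta$. The map
$(x,\theta)\mapsto(-x,-\theta)$ is symplectic. Hence
Theorems~\ref{thm:known}(i) and~\ref{thm:triangle} give
$\cAH_1(X_{P})=2t$ for every tile $P$.

Each tile has area $3t^2/2$ and diameter $O(t)$. The triangle
$\conv\{(0,0),(1,0),(0,1)\}$ therefore contains at least
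\[
 \frac1{3t^2}-\frac{C_1}t
\]
tiles, where $C_1$ is a universal constant. For
$t=(\sqrt{3k}+3C_1)^{-1}$, this number is at least $k$. The corresponding
domains are disjoint connected open subsets of $B(1)$. By
Theorem~\ref{thm:known}(ii),
\[
 \cAH_k(B(1))\ge2tk=\frac{2k}{\sqrt{3k}+3C_1}\ge\sqrt{4k/3}-2C_1 .
\]
This proves \eqref{eq:ball-lower}. Since $|B(1)|=1/2$,
Theorem~\ref{thm:known}(iii) gives
\[
 \frac{b_{\AH}}{\sqrt2}
 =\lim_{k\to\infty}\frac{\cAH_k(B(1))}{\sqrt k}\ge\sqrt{\frac43}.
\]
Thus $b_{\AH}\ge\sqrt{8/3}$. The upper bound is part of
Theorem~\ref{thm:known}(iii).
\end{proof}

\end{document}
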